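\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{mathtools}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}

\begin{document}

\title{The tooth problem for cubic NLS without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chaichenets, Hundertmark, Kunstmann and Pattakos on the local well-posedness of the one-dimensional cubic nonlinear Schr\"odinger equation in $H^{s_1}(\R)+H^{s_2}(\T)$, $0\le s_1\le s_2$, and of their unconditional uniqueness theorem. One bilinear estimate and one contraction in a sum of two Bourgain spaces replace the infinite normal form iteration.
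\end{abstract}

\maketitle

\section{introduction and main results}

This note concerns the Cauchy problem
\begin{equation}\label{nls}
\begin{cases}
iu_t-u_{xx}\pm|u|^2u=0, & (t,x)\in\R^2,\\
u(0)=u_0=v_0+w_0\in H^{s_1}(\R)+H^{s_2}(\T),
\end{cases}
\end{equation}
where $\T\coloneqq\R/\Z$ and functions on $\T$ are regarded as $1$-periodic functions on $\R$. The sum of the two Sobolev spaces is direct, and we norm it by $\|v_0\|_{H^{s_1}(\R)}+\|w_0\|_{H^{s_2}(\T)}$. Such data model a periodic signal in an optical fiber from which finitely many pulses, or teeth, have been removed.

The cases $w_0=0$ and $v_0=0$ were settled at the $L^2$ level in \cite{Tsu} and \cite{Bou}, respectively. Unconditional uniqueness in $H^{s}$, $s\ge\frac16$, was obtained in \cite{Kato} on $\R$ and in \cite{GKO} on $\T$. The hybrid problem was solved for all $0\le s_1\le s_2$ in \cite{CHKP}, by extending the infinite normal form iteration of \cite{GKO} to expansions indexed by colored trees. Shorter arguments are available for a bounded periodic part: \cite{CHKP2} treats $L^2(\R)+H^1(\T)$ by Strichartz estimates, and \cite{KK} treats $H^1(\R)+H^1(\T)$ by product estimates, together with global results for smoother $w_0$. The recent global theories for non-decaying data in \cite{Kl} and \cite{KWXZ} also concern bounded functions. For the full range, which includes $L^2(\R)+L^2(\T)$, we know of no proof other than that of \cite{CHKP}.

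The purpose here is to give an elementary one. It rests on the observation that the Cauchy--Schwarz proof of Bourgain's periodic $L^4$ estimate still works when one of the two factors is periodic and the other is not. Their product then lies in $L^2(\R^2)$, even if the periodic factor is unbounded. This controls every interaction in the equation.

Following \cite{CHKP}, we write $u=v+w$ and ask that
\begin{align}
iw_t-w_{xx}\pm|w|^2w&=0\quad\text{on }(0,T)\times\T, & w(0)&=w_0,\label{weq}\\
iv_t-v_{xx}\pm G(w,v)&=0\quad\text{on }(0,T)\times\R, & v(0)&=v_0,\label{veq}
\end{align}
where $G(w,v)\coloneqq|v+w|^2(v+w)-|w|^2w$. The notion of solution used there goes back to \cite{Chr}.

\begin{definition}
Spatial Fourier multipliers $T_N$, $N\in\mathbb N$, form a sequence of Fourier cutoff operators if their symbols are compactly supported, uniformly bounded, and tend to $1$ at every point of $\R$.
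\end{definition}

\begin{definition}\label{ext}
Let $w\in C([0,T],H^{s_2}(\T))$ and $v\in C([0,T],H^{s_1}(\R))$. We call $u=v+w$ a weak solution in the extended sense of \eqref{nls} if
\begin{itemize}
\item for every sequence of Fourier cutoff operators, $|T_Nw|^2T_Nw$ and $G(T_Nw,T_Nv)$ converge as distributions on $(0,T)\times\T$ and $(0,T)\times\R$, respectively, to limits that do not depend on the sequence;
\item the initial conditions hold, and \eqref{weq} and \eqref{veq} hold in the sense of distributions with these limits as the nonlinear terms.
\end{itemize}
\end{definition}

We prove the two main results of \cite{CHKP}.

\begin{theorem}[Local existence and well-posedness]\label{th1}
Let $0\le s_1\le s_2$ and $R>0$. There is $T=T(R,s_1,s_2)>0$ such that, whenever $\|v_0\|_{H^{s_1}(\R)}+\|w_0\|_{H^{s_2}(\T)}\le R$, problem \eqref{nls} has a weak solution in the extended sense
\[
u=v+w\in C([0,T],H^{s_1}(\R))+C([0,T],H^{s_2}(\T)).
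\]
The map $u_0\mapsto u$ is Lipschitz continuous from this ball into this space.
\end{theorem}

\begin{theorem}[Unconditional uniqueness]\label{th2}
Let $s\ge\frac16$, $\epsilon>0$ and $T>0$. Two solutions of \eqref{nls} in $C([0,T],H^s(\R)+H^{\frac12+\epsilon}(\T))$ with the same initial value coincide. Solutions may be understood in the extended sense or in the sense of distributions on $(0,T)\times\R$.
\end{theorem}

\begin{remark}
The proof gives slightly more. The solutions of Theorem \ref{th1} belong to $L^4_{\mathrm{loc}}$ and solve \eqref{nls} with the pointwise nonlinearity. They are unique in a Bourgain space for all $0\le s_1\le s_2$ (Proposition \ref{cond}). Remark \ref{rough} lowers the exponent $\frac12+\epsilon$ in Theorem \ref{th2} to $\frac16$.
\end{remark}

\begin{remark}
The techniques are classical. The spaces $X^{s,b}$ and the fixed point scheme are due to Bourgain \cite{Bou}. For the Cauchy--Schwarz method of Lemma \ref{bil}, see \cite{KPV} and \cite{ET}. Lemma \ref{duh} is a special case of \cite[Lemma 2.1]{GTV}. Deriving unconditional uniqueness by placing every solution in an auxiliary space is the strategy of \cite{Kato} and \cite{Zhou}. Our contribution is the mixed case of Lemma \ref{bil} and its use for \eqref{nls}. The proofs of Theorems \ref{th1} and \ref{th2} quote no well-posedness result, Strichartz estimate or Bourgain space estimate.
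\end{remark}

\subsection{Preliminaries}
Let $M\in\{\R,\T\}$. We use the characters $e^{i(t\tau+x\xi)}$, with $\xi\in\R$ if $M=\R$ and $\xi\in2\pi\Z$ if $M=\T$. Let $d\mu_\R\coloneqq d\xi/2\pi$, let $\mu_\T$ be counting measure on $2\pi\Z$, and put $dm_M\coloneqq\frac{d\tau}{2\pi}\,d\mu_M$. The Fourier transform $\hat u$ of a function on $\R\times M$ then satisfies
\[
u(t,x)=\int e^{i(t\tau+x\xi)}\hat u(\tau,\xi)\,dm_M,\qquad \|u\|_{L^2(\R\times M)}=\|\hat u\|_{L^2(m_M)}.
\]
With $\langle\xi\rangle\coloneqq(1+\xi^2)^{1/2}$ and $S(t)\coloneqq e^{-it\partial_x^2}$, the Bourgain space $X^{s,b}(M)$ is defined by the norm
\begin{equation}\label{xsb}
\|u\|_{X^{s,b}(M)}\coloneqq\big\|\langle\xi\rangle^s\langle\tau-\xi^2\rangle^b\,\hat u\big\|_{L^2(m_M)}=\|S(-t)u(t)\|_{H^b(\R,H^s(M))}.
\end{equation}
The dual of $X^{0,b}(M)$ is $X^{0,-b}(M)$, and $X^{s,b}(M)\hookrightarrow C_b(\R,H^s(M))$ for $b>\frac12$ by Sobolev embedding in $t$. Given $0\le s_1\le s_2$, we set
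\begin{gather*}
\cH\coloneqq H^{s_1}(\R)+H^{s_2}(\T),\\
\cX\coloneqq X^{s_1,\frac{11}{20}}(\R)+X^{s_2,\frac{11}{20}}(\T),\qquad
\cY\coloneqq X^{s_1,-\frac25}(\R)+X^{s_2,-\frac25}(\T).
\end{gather*}
These sums of spaces of distributions are direct. Indeed, the Fourier transform of the first component is a locally integrable function, while that of the second is supported on a null set. We use the sum norms, so that $\cX\hookrightarrow C_b(\R,\cH)$. Constants may depend on $s_1$ and $s_2$.

Finally, we recall uniqueness for the linear equation:
\begin{equation}\label{lin}
z\in C([0,T],\cH),\quad z_t+iz_{xx}=0\text{ on }(0,T)\times\R,\quad z(0)=0\qquad\Longrightarrow\qquad z=0.
\end{equation}
To see this, test the equation with $\chi(t)\overline{S(t)\varphi}$, where $\chi\in C_c^\infty(0,T)$ and $\varphi$ is a Schwartz function. It follows that $\int_\R z(t)\overline{S(t)\varphi}\,dx$ is constant in $t$, hence zero.

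Section \ref{products} contains the multilinear estimates. Theorem \ref{th1} is proved in Section \ref{existence}, and Theorem \ref{th2} in Section \ref{uniqueness}.

\section{products of periodic and localised functions}\label{products}

The following lemma is the key estimate.

\begin{lemma}\label{bil}
Let $(M_1,M_2)$ be one of $(\R,\R)$, $(\T,\R)$, $(\T,\T)$. Then
\[
\|u_1u_2\|_{L^2(\R\times M_2)}\lesssim\|u_1\|_{X^{0,\frac25}(M_1)}\|u_2\|_{X^{0,\frac25}(M_2)}.
\]
In particular, $X^{0,\frac25}(M)\hookrightarrow L^4(\R\times M)$ for $M\in\{\R,\T\}$.
\end{lemma}

\begin{proof}
By Fatou's lemma we may assume that $\hat u_1$ and $\hat u_2$ have compact support. In all three cases, translation by a point in the support of $m_{M_1}$ preserves $m_{M_2}$, and the inversion formula for $u_1$ gives
\[
\widehat{u_1u_2}(\zeta)=\int\hat u_1(\eta)\,\hat u_2(\zeta-\eta)\,dm_{M_1}(\eta).
\]
Put $\omega(\tau,\xi)\coloneqq\langle\tau-\xi^2\rangle^{4/5}$. By the Cauchy--Schwarz inequality,
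\[
|\widehat{u_1u_2}(\zeta)|^2\le K(\zeta)\int(\omega|\hat u_1|^2)(\eta)\,(\omega|\hat u_2|^2)(\zeta-\eta)\,dm_{M_1}(\eta),
\qquad K(\zeta)\coloneqq\int\frac{dm_{M_1}(\eta)}{\omega(\eta)\,\omega(\zeta-\eta)}.
\]
If $K$ is bounded, integration with respect to $dm_{M_2}(\zeta)$ proves the lemma.

Write $\zeta=(\tau,\xi)$, $\eta=(\xi_1^2+\sigma,\xi_1)$ and $p(\xi_1)\coloneqq\xi_1^2+(\xi-\xi_1)^2-\tau$. Then
\[
K(\zeta)=\frac1{2\pi}\iint\frac{d\sigma\,d\mu_{M_1}(\xi_1)}{\langle\sigma\rangle^{4/5}\langle\sigma+p(\xi_1)\rangle^{4/5}}
\lesssim\int\min\big(1,|p(\xi_1)|^{-3/5}\big)\,d\mu_{M_1}(\xi_1),
\]
because the integral in $\sigma$ is at most $\int\langle\sigma\rangle^{-8/5}d\sigma<\infty$, and also at most $\int|\sigma|^{-4/5}|\sigma+p|^{-4/5}d\sigma=c|p|^{-3/5}$. Let $a_1,a_2$ be the real parts of the roots of the quadratic polynomial $p$. Since $|p(\xi_1)|\ge2\min_j|\xi_1-a_j|^2$, we obtain
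\[
K(\zeta)\lesssim\sum_{j=1}^2\int\langle\xi_1-a_j\rangle^{-6/5}\,d\mu_{M_1}(\xi_1)\lesssim1
\]
uniformly in $a_1,a_2\in\R$, for Lebesgue measure and for counting measure alike.
\end{proof}

Thus elements of $\cX$ lie in $L^4_{\mathrm{loc}}(\R^2)$, and all products below are pointwise products.

\begin{lemma}\label{tri}
For $u_j=v_j+w_j\in\cX$, $j=1,2,3$,
\[
\|u_1\bar u_2u_3\|_{\cY}\lesssim\|u_1\|_\cX\|u_2\|_\cX\|u_3\|_\cX,
\]
and the periodic component of $u_1\bar u_2u_3$ is $w_1\bar w_2w_3$.
\end{lemma}

\begin{proof}
Let $M_1,M_2,M_3\in\{\R,\T\}$. Put $M=\T$ if all three equal $\T$, and $M=\R$ otherwise. We claim that for $s\ge0$
\begin{equation}\label{claim}
\|f_1\bar f_2f_3\|_{X^{s,-\frac25}(M)}\lesssim\prod_{j=1}^3\|f_j\|_{X^{s,\frac25}(M_j)}.
\end{equation}
The lemma follows by expanding the product. We apply \eqref{claim} with $s=s_2$ to $w_1\bar w_2w_3$, and with $s=s_1\le s_2$ to the other seven terms, each of which contains some $v_j$.

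Let $s=0$. Choose $j$ with $M_j=M$, and let $k,l$ be the other two indices. Lemma \ref{bil} applies to the pairs $(M_k,M)$ and $(M_l,M)$, so
\[
\int_{\R\times M}|f_1f_2f_3\phi|\le\|f_kf_j\|_{L^2(\R\times M)}\|f_l\phi\|_{L^2(\R\times M)}
\lesssim\|\phi\|_{X^{0,\frac25}(M)}\prod_{i=1}^3\|f_i\|_{X^{0,\frac25}(M_i)}.
\]
This is \eqref{claim} by duality.

Let $s>0$, and suppose first that the $\hat f_j$ have compact support. Define $g_j$ by $\hat g_j\coloneqq\langle\xi\rangle^s|\hat f_j|$. Writing the Fourier transform of the product as a convolution and using $\langle\xi_1-\xi_2+\xi_3\rangle\lesssim\langle\xi_1\rangle\langle\xi_2\rangle\langle\xi_3\rangle$, we get the pointwise bound
\[
\langle\xi\rangle^s\,\big|(f_1\bar f_2f_3)^\wedge\big|\lesssim(g_1\bar g_2g_3)^\wedge.
\]
Hence \eqref{claim} follows from the case $s=0$ applied to the $g_j$. For general $f_j$, truncate $\hat f_j$. The resulting products form a Cauchy sequence in $X^{s,-\frac25}(M)$, and by the case $s=0$ its limit is $f_1\bar f_2f_3$.
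\end{proof}

\section{construction of weak solutions in the extended sense}\label{existence}

Fix $\psi\in C_c^\infty(-2,2)$ with $\psi=1$ on $[-1,1]$. By \eqref{xsb},
\begin{equation}\label{free}
\|\psi(t)S(t)u_0\|_\cX=c_0\|u_0\|_\cH,\qquad c_0\coloneqq\|\psi\|_{H^{11/20}(\R)}.
\end{equation}
For the inhomogeneous equation we need the following standard bound.

\begin{lemma}\label{duh}
For $0<T\le1$, the operator
\[
D_TF(t)\coloneqq\psi(t/T)\int_0^tS(t-t')F(t')\,dt'
\]
extends to a map $\cY\to\cX$ of norm $\lesssim T^{1/20}$ which acts separately on the two components. The function $z=D_TF$ satisfies $z(0)=0$ and $z_t+iz_{xx}=F$ on $(0,T)\times\R$.
\end{lemma}

\begin{proof}
Conjugate by $S(t)$ and take the Fourier transform in $x$. By \eqref{xsb} and density, it suffices to show that $I_Tg(t)\coloneqq\psi(t/T)\int_0^tg$ satisfies
\begin{equation}\label{scalar}
\|I_Tg\|_{H^{11/20}(\R)}\lesssim T^{1/20}\|g\|_{H^{-2/5}(\R)}
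\end{equation}
for scalar Schwartz functions $g$. The last assertion is clear for smooth $F$ and passes to the limit.

Let $h(t)\coloneqq\int_0^tg$. For $|t|\le2$, the indicator function of the interval between $0$ and $t$ has Fourier transform $O(\langle\tau\rangle^{-1})$, so it is bounded in $H^{2/5}$. Hence $|h(t)|\lesssim\|g\|_{H^{-2/5}}$ for such $t$, and
\[
\|\psi h\|_{H^{3/5}}\lesssim\|\psi h\|_{H^{-2/5}}+\|\psi'h+\psi g\|_{H^{-2/5}}\lesssim\|g\|_{H^{-2/5}}.
\]
This gives \eqref{scalar} for $T=1$. For $T<1$, use $I_Tg(t)=T\,I_1[g(T\cdot)](t/T)$ and the scaling inequalities
\[
\|f(\cdot/T)\|_{H^{11/20}}\le T^{-1/20}\|f\|_{H^{11/20}},\qquad\|g(T\cdot)\|_{H^{-2/5}}\le T^{-9/10}\|g\|_{H^{-2/5}}.\qedhere
\]
\end{proof}

For $u,\tilde u\in\cX$ we have
\[
|u|^2u-|\tilde u|^2\tilde u=A(u-\tilde u),\qquad Az\coloneqq|u|^2z+\tilde uu\bar z+|\tilde u|^2z.
\]
By Lemmata \ref{tri} and \ref{duh}, there is a constant $C$ such that
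\begin{equation}\label{key}
\|D_TAz\|_\cX\le CT^{1/20}\big(\|u\|_\cX+\|\tilde u\|_\cX\big)^2\|z\|_\cX,\qquad z\in\cX,\quad0<T\le1.
\end{equation}
This inequality yields both uniqueness and existence.

\begin{proposition}\label{cond}
Let $T>0$. If $u,\tilde u\in\cX$ solve \eqref{nls} in the sense of distributions on $(0,T)\times\R$ and $u(0)=\tilde u(0)$, then $u=\tilde u$ on $[0,T]$.
\end{proposition}

\begin{proof}
Choose $\delta=T/n\le1$ with $C\delta^{1/20}(\|u\|_\cX+\|\tilde u\|_\cX)^2\le\frac12$. If $z\in\cX$ agrees with $u-\tilde u$ on $[0,\delta]$, then so does $\pm iD_\delta Az$, by Lemma \ref{duh} and \eqref{lin}. By \eqref{key}, the new function has at most half the norm of $z$. Iterating from $z=u-\tilde u$, we find extensions of $(u-\tilde u)|_{[0,\delta]}$ of arbitrarily small norm. Hence $u=\tilde u$ on $[0,\delta]$. The norm of $\cX$ is invariant under time translations, so $n$ such steps cover $[0,T]$.
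\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Choose $T\le1$ with $CT^{1/20}(4c_0R)^2\le\frac12$. For $\|u_0\|_\cH\le R$, let
\[
\Gamma u\coloneqq\psi(t)S(t)u_0\pm iD_T(|u|^2u).
\]
By \eqref{free} and \eqref{key}, on the closed ball of radius $2c_0R$ in $\cX$ we have
\[
\|\Gamma u-\Gamma\tilde u\|_\cX\le\tfrac12\|u-\tilde u\|_\cX,\qquad\|\Gamma u\|_\cX\le c_0R+\tfrac12\|u\|_\cX\le2c_0R.
\]
So $\Gamma$ has a fixed point $u=v+w$ in this ball. The fixed points belonging to two data $u_0,\tilde u_0$ satisfy $\|u-\tilde u\|_\cX\le c_0\|u_0-\tilde u_0\|_\cH+\frac12\|u-\tilde u\|_\cX$, and therefore
\[
\|u-\tilde u\|_{C([0,T],\cH)}\lesssim\|u-\tilde u\|_\cX\le2c_0\|u_0-\tilde u_0\|_\cH.
\]
By Lemma \ref{tri}, the two components of the identity $u=\Gamma u$ are
\[
w=\psi(t)S(t)w_0\pm iD_T(|w|^2w),\qquad v=\psi(t)S(t)v_0\pm iD_TG(w,v).
\]
Thus \eqref{weq} and \eqref{veq} hold in the sense of distributions with the pointwise nonlinearities. By Proposition \ref{cond}, the solutions obtained from different choices of $R$, $T$ and $\psi$ agree on their common interval of existence.

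It remains to check Definition \ref{ext}. For any sequence of Fourier cutoff operators, dominated convergence in \eqref{xsb} gives $T_Nu\to u$ in $\cX$. By Lemma \ref{tri}, $|T_Nu|^2T_Nu\to|u|^2u$ in $\cY$. In components, this says that
\begin{align*}
|T_Nw|^2T_Nw&\to|w|^2w&&\text{in }X^{s_2,-\frac25}(\T),\\
G(T_Nw,T_Nv)&\to G(w,v)&&\text{in }X^{s_1,-\frac25}(\R).
\end{align*}
Both convergences hold, in particular, in the sense of tempered distributions.
\end{proof}

\section{unconditional uniqueness}\label{uniqueness}

In this section $\cH$, $\cX$ and $\cY$ are taken with $s_1=s_2=0$. We show that every solution in the class of Theorem \ref{th2} extends to an element of $\cX$, so that Proposition \ref{cond} applies. The only new input is the bound $\|S(t)f\|_{L^\infty(\R)}\le|t|^{-1/2}\|f\|_{L^1(\R)}$, which is read off from the kernel of $S(t)$.

\begin{lemma}\label{emb}
If $F\in L^2(\R,L^1(\R))$ vanishes for $t\notin[0,1]$, then $\|F\|_{X^{0,-\frac25}(\R)}\lesssim\|F\|_{L^2_tL^1_x}$.
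\end{lemma}

\begin{proof}
By density, let $F\in C_c^\infty((0,1)\times\R)$. Let $k$ be the inverse Fourier transform of $\langle\tau\rangle^{-4/5}\in L^{3/2}(\R)$. By the Hausdorff--Young inequality $k\in L^3(\R)$, so $|t|^{-1/2}k(t)\in L^1(-1,1)$ by H\"older's inequality. From \eqref{xsb} we obtain
\begin{align*}
\|F\|_{X^{0,-\frac25}(\R)}^2&=\int_0^1\!\!\int_0^1k(t-t')\,\big\langle S(t-t')F(t'),F(t)\big\rangle_{L^2(\R)}\,dt'\,dt\\
&\le\int_0^1\!\!\int_0^1\frac{|k(t-t')|}{|t-t'|^{1/2}}\,\|F(t')\|_{L^1}\|F(t)\|_{L^1}\,dt'\,dt,
\end{align*}
and Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Subdividing the time interval, we may assume that $T\le1$. Let $u=v+w$ be a solution in the given class. By Sobolev embedding, $v$ is bounded in $L^2(\R)\cap L^3(\R)$ and $w$ is bounded in $L^\infty(\T)$, uniformly on $[0,T]$. Moreover, by dominated convergence and the embedding $H^{1/6}\hookrightarrow L^3$, we have $T_Nv\to v$ in $L^3((0,T)\times\R)$ and $T_Nw\to w$ in $L^3((0,T)\times\T)$. So the limits in Definition \ref{ext} are the pointwise nonlinearities, and under either interpretation $u$ solves \eqref{nls} in the sense of distributions.

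Let $F$ be $|u|^2u$ on $(0,T)\times\R$, extended by zero. On $(0,T)\times\R$ we split it as $F=F_0+F_1+F_2$, where
\[
F_0\coloneqq|w|^2w,\qquad F_1\coloneqq\mathbf 1_{\{|v|>|w|\}}G(w,v),\qquad F_2\coloneqq\mathbf 1_{\{|v|\le|w|\}}G(w,v),
\]
and we extend each term by zero. Then $|F_1|\le7|v|^3$ and $|F_2|\le7|w|^2|v|$, so
\[
F_0\in L^2(\R\times\T),\qquad F_1\in L^2(\R,L^1(\R)),\qquad F_2\in L^2(\R^2).
\]
Since $L^2(\R\times M)\subset X^{0,-\frac25}(M)$, Lemma \ref{emb} shows that $F\in\cY$. By \eqref{free} and Lemma \ref{duh},
\[
\psi(t)S(t)u_0\pm iD_1F\in\cX,
\]
and by \eqref{lin} this function equals $u$ on $[0,T]$. Thus any two solutions in the given class extend to $\cX$. If they have the same initial value, they coincide by Proposition \ref{cond}.
\end{proof}

\begin{remark}\label{rough}
It is proved in \cite{GKO} that distributional solutions of \eqref{weq} are unique in $C([0,T],H^{1/6}(\T))$. With this one additional input, the argument above gives uniqueness in the larger class $C([0,T],H^{1/6}(\R)+H^{1/6}(\T))$.

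Indeed, let $u=v+w$ be a solution in this class. Its translates $u(t,x+n)$, $n\in\mathbb N$, converge to $w$ in $L^3_{\mathrm{loc}}$, so $w$ solves \eqref{weq}. After subdividing $[0,T]$, the result of \cite{GKO} identifies $w$ with the solution constructed in Section \ref{existence}. Hence $w$ extends to an element of $X^{\frac16,\frac{11}{20}}(\T)$. By Lemma \ref{bil} we have $\langle\partial_x\rangle^{1/6}w\in L^4(\R\times\T)$, and so $w\in L^4(\R,L^6(\T))$. Since
\[
\|wv\|_{L^2(\R)}^2\le\|w\|_{L^6(\T)}^2\sum_{n\in\Z}\|v\|_{L^3(n,n+1)}^2\lesssim\|w\|_{L^6(\T)}^2\|v\|_{H^{1/6}(\R)}^2
\]
at almost every time, $wv\in L^2((0,T)\times\R)$. Lemma \ref{bil} now gives
\[
\int_{\R^2}|F_2\phi|\le7\,\|wv\|_{L^2((0,T)\times\R)}\|w\phi\|_{L^2(\R^2)}\lesssim_{v,w}\|\phi\|_{X^{0,\frac25}(\R)}.
\]
Also $F_0\in L^{4/3}(\R\times\T)\subset X^{0,-\frac25}(\T)$, and $F_1$ is treated as before. Therefore $F\in\cY$, and we conclude as in the proof of Theorem \ref{th2}.
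\end{remark}

\end{document}
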